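\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Local comparability suffices]{Local comparability suffices: maximal operators on surfaces, in negative curvature and in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A measure is locally comparable if balls of equal radius with nearby centers have comparable measure. Aldaz asked whether this condition yields a Hardy--Littlewood maximal theorem outside geometrically doubling spaces. We show that it gives the weak type $(1,1)$ on every complete surface of finite genus, with no assumption on curvature or growth, on bounded degree graphs quasi-isometric to a graph with an excluded minor, and on all Gromov hyperbolic geodesic spaces that are doubling at small scales. In these spaces, a locally comparable measure either is doubling or satisfies a linear isoperimetric inequality. We also prove that on $\mathbb{R}^n$ the $L^p$ bounds, $p>1$, depend only on $p$ and the comparability constant, and not on the dimension.
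\end{abstract}

\maketitle

\section{Introduction}

The usual proof of the Hardy--Littlewood maximal theorem enlarges balls, and so it requires a doubling measure, cf.\ \cite{He}. Yet the centered maximal operator is of weak type $(1,1)$ in some spaces where no measure is doubling, such as symmetric spaces of noncompact type \cite{Str} and homogeneous trees \cite{RoTa}, \cite{NaTa}. In these examples all balls of a given radius have the same size. Starting from a condition in \cite{NaTa}, J.~M.~Aldaz \cite{A} studied a local form of this uniformity:
\begin{equation}\label{lc}
\mu(B(x,r))\le C\,\mu(B(y,r))\qquad\text{whenever } d(x,y)<r .
\end{equation}
He showed that (\ref{lc}) can replace doubling in geometrically doubling spaces, and asked whether it gives any boundedness of the maximal operator outside that class, negative curvature being the motivating case. He also suggested that in high dimensions the size of the bounds may be governed by $C$, rather than by the doubling constant.

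Some hypothesis on the space is needed, even when $C=1$. A.~Naor and T.~Tao \cite{NaTa} found invariant metrics on abelian groups with arbitrarily large weak type constants. Recently, K.~Fujiwara \cite{Fu} proved that on the lamplighter group, and on the three dimensional Lie group Sol, there is no weak type $(p,p)$ inequality for any $p<\infty$. In the positive direction, the weak type $(1,1)$ is known for hyperbolic groups \cite{FuNe}. It is also known for trees \cite{LMSV} and locally doubling Gromov hyperbolic spaces \cite{CMS} in which all large balls have measure comparable to a fixed exponential $e^{hr}$; this is the endpoint case of the results of those papers on pinched growth. All these theorems rely on precise information about the growth of balls.

Our main result, Theorem \ref{main}, assumes nothing about growth. It says that \emph{local comparability alone implies the weak type $(1,1)$} in a class of geodesic spaces that we call sparse. This class contains:
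\begin{itemize}
\item every geodesic space homeomorphic to a subset of a closed surface, and every metric graph with an excluded minor;
\item every geodesic space quasi-isometric to one of these, provided it is geometrically doubling at small scales;
\item every Gromov hyperbolic geodesic space that is geometrically doubling at small scales, in particular every Hadamard manifold of pinched negative curvature.
\end{itemize}
For instance, given any complete Riemannian metric on $\mathbb{R}^2$ and any measure satisfying (\ref{lc}), the weak type $(1,1)$ holds with a constant that depends only on $C$. By Fujiwara's example, this is false on $\mathbb{R}^3$.

The information about growth that the proof requires turns out to follow from (\ref{lc}). We show in Theorem \ref{dichotomy} that on a sparse space, a locally comparable measure either is doubling, or it is doubling up to some scale $R$ while every set at least doubles its measure when enlarged by $R$. In particular, intermediate growth is impossible.

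Regarding the size of the bounds, E.~M.~Stein proved that for Lebesgue measure and euclidean balls the $L^p$ norms, $p>1$, are bounded independently of the dimension \cite{St}, \cite{StSt}. For the gaussian measure, which fails (\ref{lc}), they grow exponentially \cite{CriSjo}. A.~Criado and F.~Soria \cite{CriSo} extended Stein's theorem to certain families of measures with radial densities. Theorem \ref{euclid} extends it to all locally comparable measures, with bounds depending only on $p$ and $C$. This confirms Aldaz's suggestion for euclidean balls and $p>1$.

After fixing notation in Section 2, we define sparse spaces in Section 3 and prove that the spaces listed above are sparse. Section 4 contains the dichotomy, and Section 5 the weak type inequality. Section 6, on $\mathbb{R}^n$, is independent of Sections 3--5. We finish with some remarks on what remains open.

\section{Notation and background material}

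Throughout, $(X,d)$ is a separable geodesic metric space and $\mu$ is a nonzero Borel measure, finite on balls. Balls $B(x,r)$ are open, so two of them meet exactly when the distance between their centers is less than the sum of their radii. We write $V(x,r):=\mu(B(x,r))$, $\|\nu\|$ for the mass of a measure $\nu$ and, as in \cite{A}, $Bl(S,r):=\cup_{x\in S}B(x,r)$.

\begin{definition}
The measure $\mu$ is \emph{$C$-locally comparable} if it satisfies (\ref{lc}). Its centered maximal operator is
$$
M_\mu f(x):=\sup_{r>0}\frac{1}{V(x,r)}\int_{B(x,r)}|f|\,d\mu .
$$
\end{definition}

Subdividing a geodesic, we see that for every positive integer $m$,
\begin{equation}\label{chain}
V(x,r)\le C^mV(y,r)\qquad\text{if } d(x,y)<mr .
\end{equation}
By separability, it follows that all balls have positive measure. The function $V$ is lower semicontinuous in $x$ and left continuous in $r$. We shall use several times that a union of concentric balls, each of measure at most $L$, has measure at most $L$.

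Next we recall the results from the literature that will be needed.

\begin{theorem}[Mader \cite{Ma}]\label{mader}
Let $\mathcal{K}_t$ be the complete graph on $t$ vertices. There is a constant $c_t$ such that every finite simple graph with $N$ vertices and no $\mathcal{K}_t$ minor has at most $c_tN$ edges.
\end{theorem}

The next two theorems are used only in Section 6. Given a set $I$ of radii, $M_{\mu,I}$ denotes the maximal operator with $r$ restricted to $I$.

\begin{theorem}[Stein \cite{St}, \cite{StSt}]\label{stein}
For $1<p<\infty$, the centered maximal operator $M$ defined by Lebesgue measure and euclidean balls has norm on $L^p(\mathbb{R}^n)$ bounded independently of $n$.
\end{theorem}

\begin{theorem}[Naor and Tao {\cite[Theorem 1.1]{NaTa}}]\label{local}
Suppose that $V(x,(1+1/n)r)\le LV(x,r)$ for all $x$ and $r$. Then for $p\ge1$ there is a constant $c$, depending only on $L$, such that
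$$
\|M_\mu\|_{L^p\to L^{p,\infty}}\le c\Big(1+\sup_{r>0}\|M_{\mu,[r,nr]}\|_{L^p\to L^{p,\infty}}\Big).
$$
\end{theorem}

We also use gaussian concentration (cf.\ \cite{Le}): if $Z$ is a standard gaussian vector and $u$ is $\ell$-Lipschitz, then $P(u(Z)-Eu(Z)\ge t)\le e^{-t^2/(2\ell^2)}$ for $t>0$.

\section{Sparse spaces}

The following condition says that if no point lies in many balls of a family, then on average each ball meets few others. It does not involve $\mu$, and it is unaffected by rescaling the metric.

\begin{definition}\label{sparse}
Let $K\ge 1$. We say that $X$ is \emph{$K$-sparse} if for every finite family of balls $B_i=B(x_i,r_i)$, repetitions allowed, and all weights $w_i\ge0$ with $\sum_iw_i\mathbf{1}_{B_i}\le1$ everywhere,
\begin{equation}\label{sp}
\sum_{(i,j):\,B_i\cap B_j\ne\emptyset}w_iw_j\le K\sum_iw_i .
\end{equation}
\end{definition}

Sparseness will be used only through the next lemma. For homogeneous trees, an estimate of this type is the key step in the proof of \cite[Theorem 1.5]{NaTa}.

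\begin{lemma}\label{pairs}
Let $X$ be $K$-sparse, let $\alpha,\beta$ be finite Borel measures, and let $a,b:X\to(0,\infty)$ be Borel functions. Suppose that $P,Q>0$ satisfy, for every $v\in X$,
$$
\alpha\{x: d(x,v)<a(x)\}\le P,\qquad \beta\{z:d(z,v)<b(z)\}\le Q .
$$
Then
$$
(\alpha\times\beta)\{(x,z):d(x,z)<a(x)+b(z)\}\le K\big(Q\|\alpha\|+P\|\beta\|\big).
$$
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Partition $X$ into countably many Borel sets $S$ of diameter less than $\varepsilon$, on each of which $a$ and $b$ oscillate by less than $\varepsilon$, and pick $x_S\in S$. Give the ball $B(x_S,a(x_S)-2\varepsilon)$ the weight $\alpha(S)/(2P)$, and the ball $B(x_S,b(x_S)-2\varepsilon)$ the weight $\beta(S)/(2Q)$, omitting balls of nonpositive radius. For every $x\in S$ these two balls are contained in $B(x,a(x))$ and $B(x,b(x))$ respectively. So the total weight at each point is at most $1$, and (\ref{sp}), which extends to countable families, applies.

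Let $H_\varepsilon$ be the set of pairs $(x,z)$ with $a(x),b(z)>3\varepsilon$ and $d(x,z)<a(x)+b(z)-8\varepsilon$. For such a pair, the first ball attached to the set containing $x$ meets the second ball attached to the set containing $z$. Counting both orders,
$$
\frac{2(\alpha\times\beta)(H_\varepsilon)}{4PQ}\le K\Big(\frac{\|\alpha\|}{2P}+\frac{\|\beta\|}{2Q}\Big).
$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{definition}
Let $\delta\ge0$. The space $X$ is \emph{$D$-doubling up to scale $\delta$} if every ball of radius $r\le\delta$ can be covered by $D$ balls of radius $r/2$. When $\delta=0$ there is no condition, and we take $D=1$. The space is \emph{$\delta$-hyperbolic} if for all $x,y,z,u\in X$,
$$
d(x,y)+d(z,u)\le\max\{d(x,z)+d(y,u),\ d(x,u)+d(y,z)\}+2\delta .
$$
A \emph{$\delta$-fat model} of a finite simple graph (cf.\ \cite{GePa}) assigns to each vertex $i$ a compact path connected set $S_i\subset X$, and to each edge $ij$ a path $P_{ij}$ from $S_i$ to $S_j$. Any two of these sets must be at distance greater than $\delta$, except for the pairs formed by an edge and one of its ends.
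\end{definition}

If a graph has a $\delta$-fat model, so does each of its minors: to contract edges, take the union of the corresponding sets and paths.

In the next proof, the choice of a ball in part (a) is the one used for piercing problems in \cite{ChEs}. Part (b) uses the random sampling method of K.~Clarkson and P.~Shor \cite{ClSh}, which was applied to balls in graphs with an excluded minor in \cite{Bo}.

\begin{theorem}\label{examples}
Let $X$ be $D$-doubling up to scale $\delta$.

(a) If $\delta>0$ and $X$ is $\delta$-hyperbolic, then $X$ is $4D^9$-sparse.

(b) If $\mathcal{K}_t$ has no $\delta$-fat model in $X$, then $X$ is $(8c_t+4)D^9$-sparse.
\end{theorem}

\begin{proof}
Take a weighted family as in Definition \ref{sparse}, and set $\pi_i(y):=d(y,x_i)-r_i$. Let $0<s\le\delta$. Since $X$ is geodesic, induction on $k$ shows that a ball of radius $ks/2$ can be covered by $D^{k-1}$ balls of radius $s/2$. We claim that for every $p\in X$ and every integer $k\ge1$,
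\begin{equation}\label{pierce}
\sum\{w_j: r_j\ge s,\ \pi_j(p)<ks\}\le D^{2k+3}.
\end{equation}
Indeed, for each such $j$ let $q_j$ be the point at distance $\min\{(k+1)s,d(p,x_j)\}$ from $p$ on a geodesic to $x_j$. Then $B(q_j,s)\subset B_j$. Cover $B(p,(k+2)s)$ by $D^{2k+3}$ balls of radius $s/2$. One of them contains $q_j$, and its center lies in $B_j$. Each center carries total weight at most $1$, so (\ref{pierce}) follows.

If $r_i\le\delta$, then (\ref{pierce}) with $p=x_i$, $s=r_i$ and $k=1$ shows that the balls of radius at least $r_i$ that meet $B_i$ have total weight at most $D^5$. So the pairs involving a ball of radius at most $\delta$ contribute at most $2D^5\sum_iw_i$ to (\ref{sp}). Discard these balls. Now all radii exceed $\delta$, and
\begin{equation}\label{ply}
\sum\{w_j:\pi_j(p)<3\delta\}\le D^9\qquad\text{for every }p\in X .
\end{equation}
This is (\ref{pierce}) if $\delta>0$, and it is the hypothesis on the weights if $\delta=0$.

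(a) Fix $o\in X$ and choose $i$ maximizing $\pi_i(o)$. If $\pi_i(o)<0$, put $p=o$; then all the balls contain $p$. Otherwise, let $p$ be the point at distance $r_i$ from $x_i$ on a geodesic to $o$. If $B_j$ meets $B_i$, then
\begin{align*}
d(p,x_j)+d(x_i,o)&\le\max\{r_i+d(x_j,o),\ \pi_i(o)+d(x_i,x_j)\}+2\delta\\
&\le d(x_i,o)+r_j+2\delta ,
\end{align*}
so $\pi_j(p)<3\delta$. In either case, by (\ref{ply}), the balls meeting $B_i$ have total weight at most $D^9$. Deleting $B_i$ thus lowers the left hand side of (\ref{sp}) by at most $2D^9w_i$, and we conclude by induction.

(b) By (\ref{ply}), the pairs with $\pi_j(x_i)<3\delta$ or $\pi_i(x_j)<3\delta$, which include the diagonal, contribute at most $2D^9\sum_iw_i$. Let $\mathcal{P}$ be the set of the remaining unordered pairs of intersecting balls. For $\{i,j\}\in\mathcal{P}$, fix a geodesic from $x_i$ to $x_j$, and on it the point $m_{ij}$ where $\pi_i=\pi_j$. Its distance to $x_i$ is $(\pi_j(x_i)+r_i)/2>2\delta$, and likewise for $x_j$. Also $\pi_i(m_{ij})<0$, because the balls meet.

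Select each index $i$ independently with probability $\theta w_i$, where $\theta:=1/(2D^9)$. Define a graph $G$ on the selected indices by declaring $\{i,j\}\in\mathcal{P}$ to be an edge if $\pi_l(m_{ij})\ge3\delta$ for every other selected $l$. By (\ref{ply}), a given pair in $\mathcal{P}$ becomes an edge with probability at least $\theta^2w_iw_j/2$.

We show that $G$, with its isolated vertices removed, has a $\delta$-fat model. Let $ij$ be an edge, let $y$ lie on its geodesic between $x_i$ and $m_{ij}$, and let $l\ne i,j$ be selected. Then
\begin{equation}\label{gap}
(\pi_j-\pi_i)(y)=2d(y,m_{ij}),\qquad (\pi_l-\pi_i)(y)\ge(\pi_l-\pi_i)(m_{ij})>3\delta .
\end{equation}
If $e\ne e'$ are edges and $l\in e'\setminus e$, then $\pi_l(m_e)\ge3\delta$ and $\pi_l(m_{e'})<0$, so $d(m_e,m_{e'})>3\delta$. Choose $\sigma>\delta$ so close to $\delta$ that $d(m_e,m_{e'})>\delta+2\sigma$ for all distinct edges, and $d(m_{ij},x_i)>\sigma$ for every edge and each of its ends. Let $P_{ij}$ be the part of the geodesic within distance $\sigma$ of $m_{ij}$. Let $S_i$ be the union, over the edges $ij$, of the segments from $x_i$ to $P_{ij}$.

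Distinct paths are at distance greater than $\delta$. By (\ref{gap}), for distinct vertices $i,l$ the $2$-Lipschitz function $\pi_l-\pi_i$ is greater than $\delta$ on $S_i$ and less than $-\delta$ on $S_l$. If $j\ne l$, it is also greater than $\delta$ on the half of $P_{ij}$ next to $S_i$. This gives all the required separations.

Hence $G$ has no $\mathcal{K}_t$ minor. Taking expectations in Theorem \ref{mader},
$$
\frac{\theta^2}{2}\sum_{\{i,j\}\in\mathcal{P}}w_iw_j\le c_t\,\theta\sum_iw_i .
$$
So these pairs, counted in both orders, contribute at most $8c_tD^9\sum_iw_i$.
\end{proof}

\begin{example}\label{list}
A $0$-fat model of a graph $H$ contains a topologically embedded finite graph having $H$ as a minor. To see this, shorten each $P_{ij}$ to an arc meeting $S_i\cup S_j$ only at its ends, and join the ends lying in $S_i$ by a finite tree in $S_i$. Thus part (b) applies, with $\delta=0$ and $D=1$, to real trees, to metric graphs with an excluded minor, and to geodesic spaces homeomorphic to a subset of a closed surface. In the last case $K$ depends only on the genus.

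A quasi-isometry between geodesic spaces turns a sufficiently fat model into a $0$-fat one, after joining the images of nearby points by geodesics (cf.\ \cite{GePa}). Moreover, by the covering estimate at the start of the preceding proof, a space that is doubling up to one positive scale is doubling up to every finite scale. So a space that is doubling at small scales, and quasi-isometric to one of those just listed, is sparse.

Finally, part (a) applies to Hadamard manifolds with sectional curvature in $[-b^2,-a^2]$, $a>0$. Here $K$ depends only on the dimension and on $b/a$.
\end{example}

\section{The dichotomy between doubling and expansion}

It is shown in \cite{A} that in a geometrically doubling geodesic space, local comparability implies doubling. In a sparse space the only obstruction is exponential growth, measured by
$$
h:=\limsup_{r\to\infty}\frac{\log V(x,r)}{r}.
$$
This number is nonnegative and does not depend on $x$.

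\begin{theorem}\label{dichotomy}
Let $X$ be $K$-sparse and let $\mu$ be $C$-locally comparable. Then $h<\infty$, and the following hold.

(a) There is a $T=T(K,C)$ such that $V(x,2r)\le e^{4T+4hr}V(x,r)$ for all $x$ and $r$. In particular, $\mu$ is doubling if $h=0$.

(b) If $h>0$ and $R:=8h^{-1}\log(32KC^7)$, then $\mu(Bl(S,R))\ge2\mu(S)$ for every Borel set $S$.
\end{theorem}

We need two lemmas, which bound the growth of balls from above and from below. The first does not use sparseness.

\begin{lemma}\label{upper}
For all $y\in X$, $\ell>0$ and $\rho\ge3\ell$,
$$
V(y,\rho+\ell)\le C^4\,\frac{V(y,3\ell)}{V(y,\ell)}\,V(y,\rho).
$$
Consequently $h<\infty$, and $V(y,3\ell)\ge C^{-4}e^{h\ell}V(y,\ell)$ for all $y$ and $\ell$.
\end{lemma}

\begin{proof}
Given $z\in B(y,\rho+\ell)$, let $p$ be the point at distance $\min\{2\ell,d(y,z)\}$ from $y$ on a geodesic to $z$. Then $B(p,\ell)\subset B(y,3\ell)\cap B(z,\rho)$, and $V(p,\ell)\ge C^{-3}V(y,\ell)$. Integrating in $z$ and using Fubini's theorem,
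$$
C^{-3}V(y,\ell)V(y,\rho+\ell)\le\int_{B(y,3\ell)}V(u,\rho)\,d\mu(u)\le C\,V(y,3\ell)V(y,\rho).
$$
The other assertions follow by iteration in $\rho$.
\end{proof}

\begin{lemma}\label{lower}
Fix $x$, and set $\phi(r):=\log V(x,r)$ and $c:=\log(2KC^6)$. If $0<a\le r/2$ and $\phi(r)-\phi(r-a)\ge c$, then
$$
\phi(2r)\ge2\phi(r)-\phi(a)-cr/a .
$$
\end{lemma}

\begin{proof}
Write $V(s)=V(x,s)$. Apply Lemma \ref{pairs} to the restrictions $\alpha$ and $\beta$ of $\mu$ to $B(x,r)$ and $B(x,2r)$, with constant radii $a$ and $r-a$. A ball of radius $a$ that meets $B(x,r)$ has its center at distance less than $r+a$ from $x$. A ball of radius $r-a$ that meets $B(x,2r)$ has its center at distance less than $5(r-a)$ from $x$. So by (\ref{chain}) we can take $P=C^{2r/a}V(a)$ and $Q=C^5V(r-a)$. The pairs at distance less than $r$ have measure $\int_{B(x,r)}V(y,r)\,d\mu(y)\ge V(r)^2/C$. Thus
$$
V(r)^2\le KC^6V(r-a)V(r)+KC^{1+2r/a}V(a)V(2r).
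$$
By hypothesis the first term on the right is at most $V(r)^2/2$. Since $2KC^{1+2r/a}\le e^{cr/a}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
(a) Choose $T\ge4$, depending only on $c$, so that for all $r\ge T$,
$$
\sqrt r-1\ge c\qquad\text{and}\qquad(2-2^{2/3})r^{2/3}-(c+2)\sqrt r\ge2 .
$$
We claim that for every $x\in X$, $\eta>h$ and $t\ge1/\eta$,
\begin{equation}\label{claim}
V(x,t)\le e^{2\eta t}\,V(x,T/\eta).
\end{equation}
Rescaling the metric, we may assume that $\eta=1$. Let $g(t):=t+t^{2/3}$ and $\psi:=\phi-g$. Since $h<1$, the supremum $\Psi$ of $\psi$ on $[1,\infty)$ is finite. Pick $r\ge1$ with $\psi(r)>\Psi-1$.

Suppose that $r\ge T$, and let $a=\sqrt r$. Then
$$
\phi(r)-\phi(r-a)\ge g(r)-g(r-a)-1\ge\sqrt r-1\ge c ,
$$
so Lemma \ref{lower} applies. As $\psi(r)-\psi(a)>-1$ and $g(a)\le2\sqrt r$, it gives
\begin{align*}
\psi(2r)&\ge2\psi(r)-\psi(a)+2g(r)-g(2r)-g(a)-c\sqrt r\\
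&\ge\psi(r)-1+(2-2^{2/3})r^{2/3}-(c+2)\sqrt r\ >\ \Psi ,
\end{align*}
which is impossible. Hence $r<T$, and for $t\ge1$,
$$
\phi(t)\le g(t)+\psi(r)+1\le 2t+\phi(T).
$$
This proves (\ref{claim}). Given any radius $s$, take $\eta=h+T/s$ and $t=2s$. Since $T/\eta\le s$, we obtain (a).

(b) Let $\ell=R/4$ and $\Lambda:=C^{-2}e^{h\ell/2}=32KC^5$. By Lemma \ref{upper}, $V(y,4\ell)\ge\Lambda^2V(y,\ell)$ for every $y$. So every $y$ satisfies
\begin{equation}\label{jump}
V(y,r)\ge\Lambda V(y,r/2)
\end{equation}
for at least one $r\in\{2\ell,4\ell\}$. We may assume that $S$ is bounded. For these two values of $r$ and for $j\in\mathbb{Z}$, let $S_{r,j}$ be the set of $y\in S$ that satisfy (\ref{jump}) and $2^{j-1}<V(y,r)\le2^j$. Put $U_{r,j}:=Bl(S_{r,j},r)$.

Apply Lemma \ref{pairs} to the restrictions of $\mu$ to $S_{r,j}$ and $U_{r,j}$, both radii being $r/2$. A ball of radius $r/2$ that meets $U_{r,j}$ has its center at distance less than $3r/2$ from a point of $S_{r,j}$, so we can take $P=Q=C^32^j/\Lambda$. We get
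$$
2^{j-1}\mu(S_{r,j})\le2KC^32^j\Lambda^{-1}\mu(U_{r,j}).
$$
If $z\in U_{r,j}$, then $2^{j-1}/C<V(z,r)\le C2^j$. For given $z$ and $r$, this allows at most $2+2\log_2C\le2C^2$ values of $j$. Summing over $r$ and $j$,
$$
\mu(S)\le16KC^5\Lambda^{-1}\mu(Bl(S,R))=\mu(Bl(S,R))/2 . \qedhere
$$
\end{proof}

When $h>0$ it is convenient to rescale the metric so that $R=1$. Then $h$ depends only on $K$ and $C$. By the theorem and Lemma \ref{upper}, there is an $A=A(K,C)\ge2$ such that for all $x$,
\begin{align}
V(x,2r)&\le A\,V(x,r)&&\text{if } r\le12,\label{small}\\
V(x,r+1)&\le A\,V(x,r)&&\text{if } r\ge3,\label{micro}\\
V(x,r+1)&\ge2\,V(x,r)&&\text{if } r>0.\label{expand}
\end{align}

If the comparability is global, the growth is determined up to constants. For hyperbolic groups this is a theorem of M.~Coornaert \cite{Co}.

\begin{corollary}\label{pure}
Let $X$ be sparse, and suppose that $V(x,r)\le CV(y,r)$ for all $x,y$ and $r$. Then either $\mu$ is doubling, or $h>0$ and $V(x,r)$ is comparable to $e^{hr}$ for all $x$ and all $r\ge R$.
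\end{corollary}

\begin{proof}
Assume $h>0$ and $R=1$. Fix $o\in X$ and write $V(r)=V(o,r)$. Choose an integer $a\ge3$ with $2^a\ge2KC^2$, and let $\rho,r>a$. For each $z\in B(o,\rho+r)$, the set $B(o,\rho+1)\cap B(z,r+1)$ contains a unit ball. By Fubini's theorem and (\ref{micro}),
$$
V(1)V(\rho+r)\le C^2A^2V(\rho)V(r).
$$
Next apply Lemma \ref{pairs} to the restrictions of $\mu$ to $B(o,\rho)$ and $B(o,\rho+r)$, with radii $a$ and $r-a$. By (\ref{expand}) we can take $P=CV(a)$ and $Q=C2^{-a}V(r)$, and we obtain
$$
V(\rho)V(r)\le2KC^2V(a)V(\rho+r).
$$
So $u:=\log V$ satisfies $|u(\rho+r)-u(\rho)-u(r)|\le L$ for some constant $L$. Hence $|u(jr)/j-u(r)|\le L$ for all integers $j\ge1$. Letting $j\to\infty$ and using the monotonicity of $u$, we get $|u(r)-hr|\le L$ for $r>a$. The range $1\le r\le a$ is trivial.
\end{proof}

The comparison must be made at equal radii: there are trees of intermediate growth whose balls are uniform up to a constant factor in the radius \cite{KoWi}.

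\section{The maximal operator on sparse spaces}

\begin{theorem}\label{main}
Let $X$ be $K$-sparse and let $\mu$ be $C$-locally comparable. There is a constant $A_0$, depending only on $K$ and $C$, such that for all $f\in L^1(\mu)$ and $\lambda>0$,
$$
\mu\{M_\mu f>\lambda\}\le\frac{A_0}{\lambda}\,\|f\|_{L^1(\mu)} .
$$
Hence $M_\mu$ is bounded on $L^p(\mu)$ for every $p>1$.
\end{theorem}

For large radii we adapt the decomposition into levels used for trees in \cite{NaTa}. Since the measure of a ball is not determined by its radius, we sort the balls by their measure.

\begin{proof}
If $h=0$, then $\mu$ is doubling with constant $e^{4T}$, and the result is classical. So let $h>0$ and $R=1$. We may take $\lambda=1$. Put $d\nu=|f|\,d\mu$.

By the $5r$-covering lemma and (\ref{small}), the set of points $x$ such that $\nu(B(x,r))>V(x,r)$ for some $r\le3$ has measure at most $A^3\|\nu\|$. Let $E$ be the set where this inequality holds for some $r>3$. By left continuity, $r$ can be taken rational. So there is a Borel function $r(x)>3$ on $E$ with
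$$
\nu(B(x,r(x)))>w(x):=V(x,r(x)).
$$

First we decompose $\nu$. Let $Z$ be a maximal $1$-separated set, and partition $X$ into Borel cells $Y_z\subset B(z,1)$, $z\in Z$. A ball $B(v,3)$ contains at most $A^4$ points of $Z$. Indeed, the balls $B(z,1/2)$ about these points are disjoint and lie in $B(v,4)$, while $V(v,4)\le V(z,8)\le A^4V(z,1/2)$.

Let $b\ge1$ be an integer. If $Y_z$ meets $B(v,b)$, then $d(v,z)<b+1$. Following a geodesic, we can reach $z$ from $v$ in $b+1$ steps of length less than $3$, each landing in $Z$. So at most $A^{4(b+1)}\le2^{qb}$ cells meet $B(v,b)$, where $q:=\lceil8\log_2A\rceil$. For $n\in\mathbb{Z}$, let $\nu_n$ be the restriction of $\nu$ to the union of the cells with $2^{n-1}<\nu(Y_z)\le2^n$. Then $\nu=\sum_n\nu_n$, and
\begin{equation}\label{conc}
\nu_n(B(v,b))\le2^{n+qb}\qquad\text{for all } v\in X .
\end{equation}

Next we remove the points whose ball meets a heavy cell. Fix an integer $m_0\ge2q$ with $(K+1)\sum_{m\ge m_0}2^{-m/2}\le1/4$, and let
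$$
\Omega:=\bigcup_{z\in Z}\ \bigcup\big\{B(z,\rho):V(z,\rho)\le CA2^{m_0}\nu(Y_z)\big\}.
$$
Then $\mu(\Omega)\le CA2^{m_0}\|\nu\|$. Suppose that $x\in E\setminus\Omega$ and that $B(x,r(x))$ meets $Y_z$. Then $x\in B(z,r(x)+1)$, and by (\ref{micro}) this ball has measure at most $CAw(x)$. Since $x\notin\Omega$, it follows that $\nu(Y_z)<2^{-m_0}w(x)$. So on
$$
E_k:=\{x\in E\setminus\Omega:2^{k-1}<w(x)\le2^k\}
$$
we have
\begin{equation}\label{sum}
2^{k-1}<\sum_{m\ge m_0}\nu_{k-m}(B(x,r(x))).
\end{equation}

Fix $k$, a bounded Borel set $F\subset E_k$, and $m\ge m_0$. Put $b=b_m:=\lfloor m/(2q)\rfloor\ge1$. By (\ref{conc}), every ball of radius $b$ has $\nu_{k-m}$ measure at most $Q:=2^{k-m/2}$. This bounds the $m$-th term of (\ref{sum}) when $r(x)\le b$.

For the other points we use Lemma \ref{pairs}. Let $\alpha$ be the restriction of $\mu$ to $\{x\in F:r(x)>b\}$, with radius $a(x):=r(x)-b$ on this set, and let $\beta=\nu_{k-m}$, with constant radius $b$. If $x$ is in this set and $d(x,v)<a(x)$, then $x\in B(v,a(x))$, and by (\ref{expand}),
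$$
V(v,a(x))\le C\,V(x,r(x)-b)\le C2^{k-b}.
$$
For fixed $v$ these balls are concentric, so we can take $P=C2^{k-b}$. Altogether,
$$
\int_F\nu_{k-m}(B(x,r(x)))\,d\mu(x)\le(K+1)2^{k-m/2}\mu(F)+KC2^{k-b_m}\|\nu_{k-m}\| .
$$
Sum over $m\ge m_0$ and use (\ref{sum}). By the choice of $m_0$, the first terms on the right add up to at most $2^{k-2}\mu(F)$, and can be absorbed. Letting $F$ increase to $E_k$,
$$
\mu(E_k)\le4KC\sum_{m\ge m_0}2^{-b_m}\|\nu_{k-m}\| .
$$
Since $\sum_{m\ge2q}2^{-b_m}=2q$, summing over $k$ gives $\mu(E\setminus\Omega)\le8qKC\|\nu\|$. This proves the weak type inequality, and the $L^p$ bounds follow by interpolation.
\end{proof}

Combining this theorem with Example \ref{list}, we obtain the following.

\begin{corollary}\label{manifolds}
Let $\mu$ be a $C$-locally comparable measure on $X$. Then $M_\mu$ is of weak type $(1,1)$ in each of these cases:

(a) $X$ is a complete connected Riemannian surface of finite genus, and then the constant depends only on $C$ and the genus;

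(b) $X$ is a real tree, and then the constant depends only on $C$;

(c) $X$ is a Hadamard manifold with sectional curvature in $[-b^2,-a^2]$, $a>0$, and then the constant depends only on $C$, $b/a$ and the dimension.
\end{corollary}

Comparability conditions for the counting measure on a graph were considered in \cite{SoTr}. The vertex set is not a geodesic space, but this is easily remedied.

\begin{corollary}\label{graphs}
Let $\Gamma$ be a connected graph of bounded degree that is either Gromov hyperbolic, or quasi-isometric to a graph with an excluded minor. If the counting measure on its vertices satisfies (\ref{lc}), then its centered maximal operator $M_\Gamma$ is of weak type $(1,1)$.
\end{corollary}

\begin{proof}
We may assume that $\Gamma$ has an edge. Give the edges length $1$. The resulting geodesic space $X$ is sparse by Theorem \ref{examples} and Example \ref{list}. Let $\mu$ be length measure on $X$, and let $N(x,r)$ be the number of vertices within distance $r$ of the vertex $x$. Up to constants depending on the degree, $N(x,r+1)$ is comparable to $N(x,r)$. Likewise, $V(v,r)$ is comparable to $r$ if $r\le1$, and to $N(x,r)$ if $r\ge1$ and $d(v,x)\le1/2$. Hence $\mu$ is locally comparable.

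Given $f$ on the vertices, define $F\in L^1(\mu)$ by spreading the mass $|f(y)|$ uniformly over $B(y,1/2)$. Then $M_\Gamma f(x)$ is bounded by a constant times $M_\mu F(v)$ for all $v\in B(x,1/2)$. These balls are disjoint and have measure at least $1/2$, so Theorem \ref{main} gives the result.
\end{proof}

\begin{example}
On the hyperbolic plane, let $|x|$ denote the distance to a base point $o$, and let $d\mu=(1+|x|)^a\,d\mathrm{vol}$ with $a>0$. Then $V(x,r)$ is comparable to $(1+|x|+r)^a\,\mathrm{vol}(B(x,r))$. The upper bound is clear. For the lower bound, use the points $y$ with $d(x,y)\ge r/2$ whose direction from $x$ makes an obtuse angle with that of $o$. So $\mu$ is locally comparable, although $V(x,r)$ is not comparable to any function of $r$ alone.

The standard Cayley graph of $\mathbb{Z}^2*\mathbb{Z}$ is neither hyperbolic nor geometrically doubling, but it has no $\mathcal{K}_5$ minor. So Corollary \ref{graphs} applies to it, and to every bounded degree graph quasi-isometric to it whose counting measure is locally comparable.
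\end{example}

\section{Local comparability in high dimensions}

On $\mathbb{R}^n$, the constant in Theorem \ref{main} depends on $n$ through $K$. For $p>1$ this dependence can be removed.

\begin{theorem}\label{euclid}
Let $\mu$ be a $C$-locally comparable measure on euclidean space $\mathbb{R}^n$, and let $1<p<\infty$. Then $\|M_\mu\|_{L^p(\mu)\to L^p(\mu)}$ is bounded by a constant that depends only on $p$ and $C$.
\end{theorem}

Let $L_r$ denote convolution with the uniform probability on $B(0,r)$, and $G_r$ convolution with the centered gaussian of covariance $(r^2/n)I$. By Stirling's formula, the kernel of $L_r$ is at most an absolute constant times $\sqrt n$ times that of $G_r$. Put $w_r:=L_r\mu$. By (\ref{chain}),
\begin{equation}\label{lip}
w_r(y)\le C^{1+|x-y|/r}\,w_r(x).
\end{equation}
If $s\le\rho$, then $L_\rho w_s=L_sw_\rho$, so (\ref{lc}) gives
\begin{equation}\label{comm}
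C^{-1}w_\rho\le L_\rho w_s\le Cw_\rho .
\end{equation}
If in addition $\rho\le2s$, then $L_\rho w_s$ is within a factor $C^2$ of $w_s$, so $w_s$ and $w_\rho$ are within a factor $C^3$ of each other. Therefore
\begin{equation}\label{md}
V(x,2r)\le2^nC^3V(x,r),\qquad V(x,(1+1/n)r)\le eC^3V(x,r).
\end{equation}
By iteration, there is also a $B=B(C)$ such that for $n\ge2$,
\begin{equation}\label{poly}
w_s\le n^Bw_\rho\qquad\text{whenever } n^{-3}\le s/\rho\le n^3 .
\end{equation}
The next lemma improves the factor $n^B$ to a constant, outside a set that is very small in every ball.

\begin{lemma}\label{rare}
Let $c:=1+\log C$, let $s\le\rho\le n^{1/3}s$, and let
$$
S:=\{y:|\log w_s(y)-\log w_\rho(y)|>7c\}.
$$
If $n$ is large enough in terms of $C$, then $G_r\mathbf{1}_S\le3e^{-n^{1/3}/2}$ everywhere, for all $r\ge\rho$.
\end{lemma}

\begin{proof}
By the semigroup property it is enough to take $r=\rho$. The function
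$$
u(y):=\inf_z\big(\log w_s(z)+c|y-z|/s\big)
$$
is $(c/s)$-Lipschitz, and $\log w_s-c\le u\le\log w_s$ by (\ref{lip}). Fix $x$, let $m:=G_\rho u(x)$, and let $N:=\{|\log w_s-m|>2c\}$. By gaussian concentration,
$$
G_\rho\mathbf{1}_N(x)\le2e^{-ns^2/(2\rho^2)}\le2e^{-n^{1/3}/2}.
$$
So $\varepsilon:=L_\rho\mathbf{1}_N(x)$ is smaller than any fixed power of $1/n$ when $n$ is large. On $B(x,\rho)$ we have $w_s\le Cn^Bw_\rho(x)$, by (\ref{poly}). Hence
$$
(1-\varepsilon)e^{m-2c}\le L_\rho w_s(x)\le e^{m+2c}+\varepsilon Cn^Bw_\rho(x).
$$
Comparing with (\ref{comm}), for large $n$ we get $|m-\log w_\rho(x)|\le2c+\log(2C)\le3c$.

If $|y-x|<2\rho$, then $|\log w_\rho(y)-\log w_\rho(x)|\le2c$. Thus $S\cap B(x,2\rho)\subset N$. By concentration again, the complement of $B(x,2\rho)$ has measure at most $e^{-n/2}$ for the gaussian defining $G_\rho$ at $x$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
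Implicit constants depend only on $p$ and $C$. By (\ref{md}), $\mu$ is doubling, so we may assume that $n$ is large in terms of $p$ and $C$. By (\ref{md}), Theorem \ref{local} and the Marcinkiewicz interpolation theorem, it suffices to bound the operators $M_{\mu,[r,nr]}$ on $L^p(\mu)$, for each $p>1$. Dilations preserve $C$, so we need only consider $M_{\mu,[1,n]}$.

We first replace $\mu$ by the weight $w:=w_{1/n}$. Let $f\ge0$ and $g:=L_{1/n}(f\mu)/w$. By Jensen's inequality, $\int g^pw\,dx\le\int f^p\,d\mu$. Let $\mathcal{R}$ be the set of multiples of $1/n$ in $[1,n+1]$, and put
$$
g^*:=\max_{r\in\mathcal{R}}\frac{L_r(gw)}{w_r}.
$$
Given $r\in[1,n]$, pick $r'\in\mathcal{R}$ with $r+2/n\le r'\le r+3/n$. If $|x'-x|<1/n$, then
$$
\int_{B(x,r)}f\,d\mu\le\int_{B(x',r')}gw\,dy,
$$
while $V(x',r')\lesssim V(x,r)$ by (\ref{lc}) and (\ref{md}). So $M_{\mu,[1,n]}f(x)\lesssim g^*(x')$. Averaging over $x'$ and integrating in $x$,
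\begin{equation}\label{reduce}
\int(M_{\mu,[1,n]}f)^p\,d\mu\lesssim\int L_{1/n}\big[(g^*)^p\big]\,d\mu=\int(g^*)^pw\,dx .
\end{equation}

For $r\in\mathcal{R}$ let $S_r:=\{|\log w-\log w_r|>49c\}$. We can pass from the radius $1/n$ to the radius $r$ in seven steps of ratio at most $n^{1/3}$. So Lemma \ref{rare} gives
\begin{equation}\label{tiny}
L_r\mathbf{1}_{S_r}\le\varepsilon_n,\qquad\text{where }\varepsilon_n\lesssim\sqrt n\,e^{-n^{1/3}/2}.
\end{equation}
Put $F:=gw^{1/p}$, and let $p'$ be the conjugate exponent. Then $w(x)^{1/p}L_r(gw)(x)/w_r(x)$ is the average, over $y\in B(x,r)$, of
$$
\frac{w(x)^{1/p}\,w(y)^{1/p'}}{w_r(x)}\,F(y).
$$
The factor in front of $F(y)$ is at most $Ce^{49c}$ if $x,y\notin S_r$, and it is always at most $Cn^B$. Therefore
$$
w^{1/p}g^*\le Ce^{49c}\,MF+Cn^B\sum_{r\in\mathcal{R}}\big(\mathbf{1}_{S_r}L_rF+L_r(\mathbf{1}_{S_r}F)\big).
$$
By (\ref{tiny}), H\"older's inequality and Fubini's theorem,
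$$
\|\mathbf{1}_{S_r}L_rF\|_p\le\varepsilon_n^{1/p}\|F\|_p,\qquad\|L_r(\mathbf{1}_{S_r}F)\|_p\le\varepsilon_n^{1/p'}\|F\|_p ,
$$
the norms being taken with respect to Lebesgue measure. The sum has at most $n^2+1$ terms, so for large $n$ it contributes at most $\|F\|_p$. Theorem \ref{stein} bounds the first term. Thus $\|w^{1/p}g^*\|_p\lesssim\|F\|_p\le\|f\|_{L^p(\mu)}$, and (\ref{reduce}) completes the proof.
\end{proof}

\section{Remarks on spaces that may fail to be sparse}

The geometric hypotheses in Section 5 cannot simply be dropped. The lamplighter example of \cite{Fu} is a Cayley graph, so it has bounded degree and comparability constant $1$; thus Corollary \ref{graphs} fails for general graphs. Since Sol is diffeomorphic to $\mathbb{R}^3$, part (a) of Corollary \ref{manifolds} has no analogue in dimension three. In particular, neither of these spaces is sparse.

We do not know whether local comparability suffices on every Hadamard manifold. Corollary \ref{manifolds} settles the case of dimension two and the case of pinched negative curvature, but our argument does not recover Str\"omberg's theorem \cite{Str} in higher rank. We also leave open whether Theorem \ref{euclid} has a counterpart for $p=1$, or for balls defined by other norms.

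\end{document}
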